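\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\def\lg{\langle} \def\rg{\rangle} \def\O{\Omega}
\def\Aut{{\rm Aut}} \def\Sym{{\rm Sym}} \def\Alt{{\rm Alt}}
\def\AGL{{\rm AGL}} \def\GL{{\rm GL}} \def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}}
\def\meo{{\rm meo}} \def\soc{{\rm soc}}
\def\FF{\mathbb{F}} \def\ZZ{\mathbb{Z}}
\def\PP{\mathcal{P}} \def\QQ{\mathcal{Q}} \def\UU{\mathcal{U}}
\def\qed{\hfill $\Box$} \def\demo{\noindent{\bf Proof}\hskip10pt}

\begin{document}
\begin{center}
{\bf\large Isomorphism of Multicirculants and of Abelian Cayley Graphs\\ of Bounded Rank in Polynomial Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix an integer $k$. We show that isomorphism of two graphs can be decided in polynomial time if each is given with a semiregular automorphism having at most $k$ cycles, or if each is given with a regular abelian automorphism group of rank at most $k$. This solves the isomorphism problem for bicirculants, for Cayley graphs of all dihedral and generalized quaternion groups, and for Cayley graphs of the groups $\ZZ_m\times\ZZ_n$. The case $k=1$ is the known case of circulants. The proof rests on a theorem on permutation groups: two such subgroups can be conjugated so that every primitive section of the group they generate is affine or has bounded degree.
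\end{abstract}

\section{Introduction}

A permutation group is {\it semiregular} if its point stabilizers are trivial, and {\it regular} if it is also transitive. A graph is a Cayley graph of $G$ exactly when $G$ acts on it as a regular group of automorphisms. A graph is a {\it $k$-circulant} if it admits a cyclic semiregular group of automorphisms with $k$ orbits. For $k=1$ and $k=2$ one speaks of {\it circulants} and {\it bicirculants}. Cayley graphs of dihedral and generalized quaternion groups are bicirculants, and so are generalized Petersen graphs and incidence graphs of cyclic symmetric designs.

\smallskip
The Cayley isomorphism problem asks for an efficient way to decide whether two given Cayley graphs are isomorphic. Since the work of Babai \cite{B77}, it has been studied through the conjugacy of regular subgroups in a common overgroup. The main results known to us are the following.
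(1) Cyclic groups: polynomial-time tests for circulant graphs were found by Evdokimov and Ponomarenko \cite{EP} and by Muzychuk \cite{M04}. Muzychuk and Ponomarenko \cite{MP} extended this to circulant combinatorial objects, building on \cite{M99}.
(2) Noncyclic abelian groups: there are polynomial-time tests for groups of order $4p$ \cite{NP} and for $\ZZ_p\times\ZZ_{p^r}$ with $p\in\{2,3\}$ \cite{R}, and structural reductions under arithmetic conditions on the order \cite{Do}.
(3) Dihedral groups and bicirculants: there are criteria for special orders and small valencies, see \cite{B77,KK,WZ}.
(4) Arbitrary graphs: Babai's algorithm \cite{B16} runs in quasipolynomial time.

As far as we know, no polynomial bound was available for all dihedral groups, for all generalized quaternion groups, or for all abelian groups of rank two. We obtain such a bound in each case.

\smallskip
Our argument has parallels with the work of Du, Yu and Luo \cite{DYL} on groups $X=G\lg c\rg$, where $G$ is dihedral or generalized quaternion. They descend through the block systems of $X$ using two facts. First, the stabilizer of a block in the large cyclic subgroup of $G$ lies in the kernel of the action on blocks. Second, a solvable primitive group containing a full cycle has prime degree or is $S_4$. Their group $X$ is solvable from the outset, whereas the automorphism group of a graph need not be. We show that an approximate analogue of the first fact allows large nonsolvable sections to be removed by conjugation, after which an analogue of the second applies. For regular cyclic subgroups, the reduction to a solvable group by conjugation is due to Muzychuk \cite{M99}, and the idea of combining it with the algorithm of Luks \cite{Lu} is from \cite{MP}.

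\smallskip
Throughout, $k$ is a fixed positive integer. A group $C\le\Sym(\O)$ is called
\begin{itemize}
\item {\it $k$-cyclic} if it is cyclic and semiregular with at most $k$ orbits;
\item {\it $k$-abelian} if it is abelian, regular and generated by $k$ elements.
\end{itemize}
Two groups form a {\it $k$-pair} if both are $k$-cyclic or both are $k$-abelian. They need not be isomorphic.

Let $\Delta$ be an orbit of a permutation group $Y$. Let $\PP$ and $\QQ$ be $Y$-invariant partitions of $\Delta$ such that $\PP$ properly refines $\QQ$ and no invariant partition lies strictly between them. The {\it children} of $\beta\in\QQ$ are the members of $\PP$ contained in $\beta$. The stabilizer $Y_\beta$ induces a primitive group on them, which we call a {\it primitive section} of $Y$.

\smallskip
We prove three theorems. The first is about permutation groups only.

\begin{theorem}\label{main1}
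There is a constant $b=b(k)$ with the following property. For every $k$-pair $C,C'\le\Sym(\O)$ there is $g\in\lg C,C'\rg$ such that each primitive section of $\lg C,(C')^g\rg$ either has degree at most $b$ or is an affine subgroup of $\AGL(d,p)$ for a prime $p$. Here $d=1$ in the $k$-cyclic case and $d\le k$ in the $k$-abelian case.
\end{theorem}

Call a permutation group {\it standard} if it is a direct product, acting on a disjoint union, of iterated imprimitive wreath products of groups $S_m$ with $m\le b$ and $\AGL(d,p)$ with $d\le k$. Theorem~\ref{main2} says where to look for an isomorphism. The list it produces does not depend on the objects being compared.

\begin{theorem}\label{main2}
There is a polynomial-time algorithm which, given a $k$-pair $C\le\Sym(\O)$ and $C'\le\Sym(\O')$ with $|\O|=|\O'|$, returns a list of cosets $W_if_i$, where $W_i\le\Sym(\O)$ is standard and $f_i:\O\to\O'$ is a bijection, with the following property. If $C\le K\le\Sym(\O)$ and $\varphi:\O\to\O'$ is a bijection with $C'\le \varphi^{-1}K\varphi$, then $K\varphi$ meets some $W_if_i$.
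\end{theorem}

\begin{theorem}\label{main3}
Fix $t\ge 2$. Let $\Gamma$ and $\Gamma'$ be relational structures of arity at most $t$, for instance coloured digraphs, given together with a $k$-pair $C\le\Aut(\Gamma)$, $C'\le\Aut(\Gamma')$. Then one can decide in polynomial time whether $\Gamma\cong\Gamma'$, and find an isomorphism if there is one.
\end{theorem}

\begin{cor}\label{cor}
Isomorphism of Cayley digraphs, given by multiplication tables and connection sets, can be decided in polynomial time for each of the following classes:
\begin{enumerate}
\item[\rm(1)] groups with a cyclic subgroup of index at most $k$, in particular dihedral, generalized quaternion and semidihedral groups;
\item[\rm(2)] abelian groups of rank at most $k$.
\end{enumerate}
\end{cor}

\begin{rem}
In the $k$-cyclic case the groups $W_i$ are built from solvable groups and from $S_m$ with $m\le b$. So Miller's algorithm \cite{Mi} may replace that of Luks, and Theorem~\ref{main3} then also holds for hypergraphs given by their lists of edges.
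\end{rem}

\begin{rem}
The groups $C$ and $C'$ are part of the input, and we do not treat the problem of recognizing $k$-circulants. The degree of the polynomial depends on $k$. The proofs use the classification of finite simple groups through the results quoted in Section 2.
\end{rem}

Section 2 collects the known results that we need. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 3, 4 and 5.

\section{Preliminaries}

\subsection{Notation}
All groups are finite, and maps act on the right. We write $\soc(H)$ for the socle of $H$, $\meo(H)$ for the largest order of an element of $H$, and $\mu(T)$ for the least index of a proper subgroup of a nonabelian simple group $T$. Permutation groups are given to algorithms by generators.

Let $e$ be a positive integer. A cyclic permutation group $Z$ of degree $m$ is {\it $e$-regular} if it has at most $e$ orbits and the order of every point stabilizer divides $e$. Its orbit lengths then have the form $|Z|/j$ with $j\mid e$. Adding them up gives $em=a|Z|$ for an integer $a\le e^2$. Hence
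\begin{equation}\label{ereg}
|Z|\ge m/e,\qquad |Z| \mbox{ divides } em,\qquad m \mbox{ divides } (e^2)!\,L
\end{equation}
for every orbit length $L$.

\subsection{Elementary facts and quoted results}
A permutation of $r$ points has order at most $2^{r-1}$. A $p$-element of $\AGL(d,p)\le\GL(d+1,p)$ has order at most $pd$. We use both bounds without comment.

\begin{prop}{\rm (O'Nan--Scott, see \cite[Chapter 4]{DM})}\label{ONS}
A primitive group $H$ of degree $m$ is of one of the following kinds:
\begin{enumerate}
\item[\rm(1)] affine, with $H\le\AGL(d,p)$ and $m=p^d$;
\item[\rm(2)] a subgroup of $\Sym(\Sigma)\wr S_r$ in product action, with $|\Sigma|\ge5$ and $r\ge2$;
\item[\rm(3)] diagonal, with $H$ embedded in $\Aut(T)\wr S_r$ and $m=|T|^{r-1}$, where $T$ is nonabelian simple and $r\ge2$;
\item[\rm(4)] almost simple.
\end{enumerate}
\end{prop}

\begin{prop}\label{alt}
\begin{enumerate}
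\item[\rm(1)] {\rm (Landau \cite{La})} $\log\meo(S_n)\sim\sqrt{n\log n}$.
\item[\rm(2)] {\rm (see \cite[Sections 3.3 and 5.2]{DM})} There is $\lambda>1$ such that, for large $n$, every transitive subgroup of $S_n$ not containing $A_n$ has index at least $\lambda^n$.
\item[\rm(3)] {\rm \cite{LW}} For $2\le\ell\le n/2$, a subgroup of $S_n$ has at least as many orbits on $\ell$-subsets as on $2$-subsets.
\end{enumerate}
\end{prop}

\begin{prop}\label{meo}
The following hold for all but finitely many nonabelian simple groups $T$.
\begin{enumerate}
\item[\rm(1)] If $T=\PSL(d,q)$, then $\meo(\Aut(T))\le\mu(T)$. If $T$ is neither $\PSL(d,q)$ nor alternating, then $\meo(\Aut(T))\le\mu(T)^{3/4}$.
\item[\rm(2)] $\meo(\Aut(T))\le|T|^{3/8}$.
\end{enumerate}
\end{prop}
\demo
Part (1) is \cite[Theorem 1.1]{GMPS}. Part (2) follows for alternating groups from Proposition~\ref{alt}(1). For $\PSL(d,q)$ it follows from (1), since $\mu(T)\le2q^{d-1}$ and $|T|\ge q^{d^2-1}/2d$. For the other groups it follows from (1) and Lev's bound $\mu(T)\le|T|^{1/2}$ \cite{Le}.
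\qed

\begin{prop}\label{psl}
Fix $e$. For all but finitely many groups $T=\PSL(d,q)$, every primitive action of degree at most $e(q^d-1)/(q-1)$ of an almost simple group with socle $T$ is the action on projective points or on hyperplanes.
\end{prop}
\demo
Let $M$ be a point stabilizer in any other faithful primitive action. By Aschbacher's theorem, $M$ is geometric or belongs to the class $\mathcal S$ (see \cite{KL}). In the geometric case, the orders listed in \cite[Chapter 4]{KL} show that the index of $M$ is at least an absolute constant times $q^{3/2}$, $q^3$ or $q^{2d-4}$, according as $d=2$, $d=3$ or $d\ge4$. In the class $\mathcal S$ we have $|M|\le\max\{q^{3d},(d+2)!\}$ by \cite[Theorem 4.1]{Lie}, which we use for $d\ge5$. For $d\le4$ the order of $M\cap T$ is bounded, by the tables in \cite{BHR}. In every case the index divided by $q^{d-1}$ tends to infinity with $|T|$.
\qed

\begin{prop}{\rm \cite[Theorem 1.1]{Li}}\label{Li}
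Let $H$ be a primitive group with an abelian regular subgroup $R$, and suppose that $H$ is not affine. Then $H$ has a unique minimal normal subgroup $T^l$, with $T$ nonabelian simple and $l\ge1$, acting coordinatewise on the domain $\Sigma^l$. Moreover, $R=R_1\times\cdots\times R_l$, where $R_i$ is regular on the $i$th copy of $\Sigma$. Either $|\Sigma|\le23$, or $T=\Alt(\Sigma)$, or $T=\PSL(d,q)$ acts on points or hyperplanes and each $R_i$ is cyclic.
\end{prop}

\begin{prop}{\rm (Scott's lemma \cite{Sc})}\label{Scott}
Let $M$ be a subdirect product of nonabelian simple groups. Then $M$ is a direct product of nonabelian simple groups. Each coordinate projection is an isomorphism on one simple factor of $M$ and is trivial on the others.
\end{prop}

\begin{prop}{\rm \cite{Lu,BCP,BL}}\label{Luks}
Fix $s$. Given a permutation group $W$ with no subquotient isomorphic to $A_s$, and two colourings of its domain, one can in polynomial time find an element of $W$ carrying one colouring to the other, or decide that there is none.
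\end{prop}

\section{Proof of Theorem~\ref{main1}}

Lemmas~\ref{primcyc} and \ref{primab} identify the large primitive sections that can occur. Lemma~\ref{canon} supplies the subgroups used to remove the nonaffine ones.

\begin{lem}\label{primcyc}
For each $e$ there is $b_1$ such that a primitive group $H$ of degree $m>b_1$ containing an $e$-regular cyclic subgroup $Z$ satisfies one of the following:
\begin{enumerate}
\item[\rm(1)] $m$ is prime, $H\le\AGL(1,m)$, and $Z$ is the translation group;
\item[\rm(2)] $\soc(H)=A_m$;
\item[\rm(3)] $\soc(H)=\PSL(d,q)$, acting on points or hyperplanes.
\end{enumerate}
\end{lem}
\demo
Write $Z=\lg z\rg$. We go through Proposition~\ref{ONS} and show that, outside (1)--(3), $m$ is bounded in terms of $e$.

\vskip 3mm
{\it Case 1: $H$ is affine of degree $p^d$.}
By (\ref{ereg}), the $p'$-part of $|Z|$ is at most $e$. So $p^d/e\le|Z|\le epd$, which bounds $m$ if $d\ge2$. Let $d=1$. If $Z$ is not the translation group, then it fixes a point. This gives $|Z|\le e$ and $m\le e^2$.

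\vskip 3mm
{\it Case 2: $H\le\Sym(\Sigma)\wr S_r$ in product action.}
The intersection $Z_1$ of $Z$ with the base group has index at most $2^{r-1}$ in $Z$. Let $(z_1,\dots,z_r)$ generate $Z_1$. Every orbit length of $Z_1$ is divisible by $u=|Z_1|/\gcd(|Z_1|,e)$.

The orbit length of a point $(x_1,\dots,x_r)$ is the least common multiple of the lengths of the $z_i$-cycles through the $x_i$. So for each prime power dividing $u$ there is an $i$ such that it divides all cycle lengths of $z_i$, and hence divides $|\Sigma|$. Thus $u\le|\Sigma|$, and
$$|\Sigma|^r\le e|Z|\le e^2\,2^{r-1}|\Sigma|.$$
Since $|\Sigma|\ge5$ and $r\ge2$, both $|\Sigma|$ and $r$ are bounded.

\vskip 3mm
{\it Case 3: $H$ is diagonal.}
The group $Z\cap\Aut(T)^r$ has index at most $2^{r-1}$ in $Z$. If $T$ satisfies Proposition~\ref{meo}(2), then
$$|T|^{r-1}\le e\,2^{r-1}|T|^{3r/8}\le e\,2^{r-1}|T|^{3(r-1)/4}.$$
As $|T|^{1/4}\ge60^{1/4}>2$, this bounds $|T|$ and $r$. For each of the finitely many other $T$, the inequality $60^{r-1}\le e\,2^{r-1}|\Aut(T)|$ bounds $r$.

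\vskip 3mm
{\it Case 4: $H$ is almost simple with socle $T$.}
Since $\mu(T)\le m\le|T|$, we may disregard finitely many $T$. If $T$ is neither alternating nor linear, then $m/e\le m^{3/4}$ by Proposition~\ref{meo}(1), so $m\le e^4$. If $T=\PSL(d,q)$, then $m\le e\mu(T)\le e(q^d-1)/(q-1)$, and Proposition~\ref{psl} gives (3).

Let $T=A_n$ with $n$ large. If a point stabilizer of $H$ is transitive on $\{1,\dots,n\}$, then $\lambda^n/2\le m\le e\cdot\meo(S_n)$, which bounds $n$ by Proposition~\ref{alt}. Otherwise $H$ acts on $\ell$-subsets with $\ell\le n/2$, and $\ell=1$ is (2).

Let $\ell\ge2$. Suppose that $z$ has $v$ cycles on $\{1,\dots,n\}$, the longest being of length $L$, so that $vL\ge n$. Then $Z$ has at least $\max\{v-1,\lfloor L/2\rfloor\}$ orbits on $2$-subsets. By Proposition~\ref{alt}(3) this number is at most $e$, so $n$ is bounded.
\qed

\begin{lem}\label{primab}
Let $H$ be a primitive group containing a $k$-abelian subgroup $R$. If $H$ is affine of degree $p^d$, then either $d\le k$ or $p^d$ is bounded in terms of $k$. If $H$ is not affine, then $l\le k$ in Proposition~\ref{Li}.
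\end{lem}
\demo
In the affine case $p^d=|R|\le(pd)^k$. If $d>k$, then $d-k\ge d/(k+1)$, so $p^{d/(k+1)}\le d^k$. This bounds $d$ and $p$. In the other case a prime dividing $|\Sigma|$ divides every $|R_i|$, so $R$ has rank at least $l$.
\qed

\begin{lem}\label{canon}
For each $e$ there is $b_2$ with the following property. Let $|\Sigma|>b_2$, and let $T\le\Sym(\Sigma)$ be $\Alt(\Sigma)$, or $\PSL(d,q)$ acting on points or hyperplanes. Then $T$ has a conjugacy class $\UU$ of nontrivial proper subgroups such that:
\begin{enumerate}
\item[\rm(1)] $\UU$ is invariant under $\Aut(T)$;
\item[\rm(2)] if $Z\le N_{\Sym(\Sigma)}(T)$ is $e$-regular cyclic, or if $T=\Alt(\Sigma)$ and $Z$ is regular abelian, then the centralizer of $Z$ in $\Aut(T)$ normalizes a member of $\UU$.
\end{enumerate}
\end{lem}
\demo
Put $m=|\Sigma|$.

\vskip 3mm
{\it Case 1: $T=\Alt(\Sigma)$.}
Assume $m>\max\{6,(e^2)!\}$, and fix a prime $p$ dividing $m/\gcd(m,(e^2)!)$. For a product $\pi$ of $m/p$ disjoint $p$-cycles, let $U(\pi)$ consist of the even permutations in the group generated by these cycles. Let $\UU$ be the set of all $U(\pi)$. Its members are nontrivial proper subgroups of $T$, and they form one class under $\Sym(\Sigma)=\Aut(T)$. The normalizer $\AGL(1,p)\wr S_{m/p}$ of the group generated by the cycles contains an odd permutation. So $\UU$ is also one class under $T$.

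Let $Z=\lg z\rg$ be $e$-regular. By (\ref{ereg}), $p$ divides every cycle length of $z$. Let $\pi$ act as $z^{L/p}$ on each cycle of length $L$. If instead $Z$ is regular abelian, let $\pi$ be an element of order $p$ in $Z$. In either case, a permutation centralizing $Z$ centralizes $\pi$, and therefore normalizes $U(\pi)$.

\vskip 3mm
{\it Case 2: $T=\PSL(d,q)$.}
By duality we may assume that $\Sigma$ is the set of points, so $Z\le{\rm P\Gamma L}(d,q)$. A {\it Singer subgroup} of $\PGL(d,q)$ is the image of $F^\times$, where $F$ is a field of $q^d$ matrices containing the scalars. All Singer subgroups are conjugate in $\PGL(d,q)$. They are conjugate under $T$ as well, because the determinant maps $F^\times$ onto $\FF_q^\times$. They are permuted by field and graph automorphisms. So the groups $S\cap T$, with $S$ a Singer subgroup, form a class $\UU$ satisfying (1). They are cyclic of order $m/\gcd(d,q-1)>1$.

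Let $p$ be the characteristic, and let $Z_0$ be the $p'$-part of $Z\cap\PGL(d,q)$. The index of $Z\cap\PGL(d,q)$ in $Z$ is at most $\log_2m$. Since $p\nmid m$, (\ref{ereg}) shows that the $p$-part of $|Z|$ is at most $e$. Hence $|Z_0|\ge m/(e^2\log_2m)$. For large $m$, every orbit of $Z_0$ therefore has length at least
$$m/(e^3\log_2m)>\sqrt m.$$

If $Z_0$ were reducible, Maschke's theorem would give a nonzero invariant subspace of dimension at most $d/2$. Such a subspace has at most $\sqrt m$ points. So $Z_0$ is irreducible. Its preimage in $\GL(d,q)$ is abelian, being cyclic modulo the scalars, and so it spans a field of $q^d$ elements. Thus $Z_0$ lies in exactly one Singer subgroup $S$. An automorphism centralizing $Z$ normalizes $S$, and hence $S\cap T$.
\qed

\vskip 3mm
\noindent{\bf Proof of Theorem~\ref{main1}}\hskip10pt
Put $e=k!$. Choose $b$ larger than $b_1$, $b_2^k$, $23^k$, $e^2$ and the bound in Lemma~\ref{primab}.

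Choose $g\in\lg C,C'\rg$ so that $Y=\lg C,(C')^g\rg$ has least possible order, and rename $(C')^g$ as $C'$. Then
\begin{equation}\label{min}
Y=\lg C,(C')^h\rg\qquad\mbox{for all } h\in Y.
\end{equation}
Consider a primitive section of degree $m>b$, coming from partitions $\PP$ and $\QQ$ of an orbit $\Delta$. For $\beta\in\QQ$, let $H_\beta$ be the group induced by $Y_\beta$ on the children of $\beta$, and let $Z_\beta\le H_\beta$ be the group induced by $C_\beta$. The groups $H_\beta$ are all permutation isomorphic. Everything proved below for $C$ holds equally for $C'$.

\vskip 3mm
{\it Step 1: $Z_\beta$ is $e$-regular cyclic or $k$-abelian, and the group $C_0=\bigcap_{\beta\in\QQ}C_\beta$ acts nontrivially on the children of each $\beta$.}
\vskip 3mm

If $C$ is $k$-abelian, then $C_\beta=C_0$ for every $\beta$, and $Z_\beta$ is regular and $k$-generated. So let $C$ be $k$-cyclic.

Let $\alpha$ be a block of $Y$ in $\Delta$. The orbits of $C_\alpha$ on $\alpha$ are the nonempty intersections of $\alpha$ with the orbits of $C$. Hence $|C_\alpha|=|\alpha|/j(\alpha)$ with $j(\alpha)\le k$. Now take any family of blocks of the same size $s$. Since $C$ is cyclic, the intersection of their stabilizers in $C$ has order $s/{\rm lcm}_\alpha\,j(\alpha)$. Its index in each of these stabilizers therefore divides $e$.

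Applied to the children of $\beta$, this shows that the point stabilizers of $Z_\beta$ have order dividing $e$. Since $Z_\beta$ has at most $k$ orbits, it is $e$-regular. Applied to $\QQ$, it gives $|C_\beta:C_0|\le e$. As $|Z_\beta|\ge m/e>e$, the image of $C_0$ in $Z_\beta$ is nontrivial.

\vskip 3mm
If $H_\beta$ is affine, Lemmas~\ref{primcyc} and \ref{primab} now give the stated bound on $d$. Suppose, for a contradiction, that $H_\beta$ is not affine. By the same lemmas and Proposition~\ref{Li}, it has a unique minimal normal subgroup
$$\soc(H_\beta)=T_{\beta,1}\times\cdots\times T_{\beta,l},$$
where $l\le k$, and $l=1$ in the cyclic case. The degree is $m=|\Sigma|^l$ with $|\Sigma|>\max\{b_2,23\}$, and each $T_{\beta,i}$ is a copy of a group $T\le\Sym(\Sigma)$ as in Lemma~\ref{canon}. Moreover, $Z_\beta$ normalizes each $T_{\beta,i}$ and induces on the corresponding copy of $\Sigma$ a group as in Lemma~\ref{canon}(2).

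Let $\overline Y$ be the group induced by $Y$ on $\PP$. A bar will denote images in $\overline Y$.

\vskip 3mm
{\it Step 2: $\overline Y$ has a normal subgroup $M$ that is a subdirect product of the groups $T_{\beta,i}$.}
\vskip 3mm

Let $N$ consist of the elements of $\overline Y$ that fix every $\beta\in\QQ$ and normalize every $T_{\beta,i}$. This is a normal subgroup of $\overline Y$ containing $\overline{C_0}$. By Step 1, its image in $H_\beta$ is a nontrivial normal subgroup, and so contains $\soc(H_\beta)$. This image embeds in $\Aut(T)^l$, and $\Aut(T)/T$ is solvable. Hence the last term $M$ of the derived series of $N$ has image exactly $\soc(H_\beta)$. Since $N$ embeds in $\prod_\beta H_\beta$, the claim follows.

By Proposition~\ref{Scott}, $M=T_1\times\cdots\times T_r$ with each $T_j\cong T$. Transport the class $\UU$ of Lemma~\ref{canon} to a conjugacy class $\UU_j$ of subgroups of $T_j$. By Lemma~\ref{canon}(1), $\UU_j$ does not depend on the isomorphism used. In particular, if $y\in\overline Y$ and $T_j^y=T_{j'}$, then $\UU_j^y=\UU_{j'}$.

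\vskip 3mm
{\it Step 3: $\overline C$ normalizes a subgroup $U=U_1\times\cdots\times U_r$ with $U_j\in\UU_j$ for all $j$.}
\vskip 3mm

Take one factor $T_j$ from each orbit of $\overline C$ on $\{T_1,\dots,T_r\}$. Choose $(\beta,i)$ such that the projection $M\to T_{\beta,i}$ is an isomorphism on $T_j$. This projection commutes with conjugation by $\overline{C_\beta}$. Hence $\overline{C_\beta}$ normalizes $T_j$, and acts on it as $Z_\beta$ acts on $T_{\beta,i}$.

Since $\overline C$ is abelian, the automorphisms of $T_j$ induced by $N_{\overline C}(T_j)$ commute with those induced by $\overline{C_\beta}$. By Lemma~\ref{canon}(2), $N_{\overline C}(T_j)$ normalizes some $U_j\in\UU_j$. For $c\in\overline C$, choose the subgroup $U_j^c$ in the factor $T_j^c$. This is well defined, and the product of the chosen subgroups is normalized by $\overline C$.

\vskip 3mm
{\it Step 4: The contradiction.}
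\vskip 3mm

In the same way $\overline{C'}$ normalizes a subgroup $U'=U_1'\times\cdots\times U_r'$ with $U_j'\in\UU_j$. Each $\UU_j$ is a single class under $T_j$. So there is $h\in Y$ with $\overline h\in M$ and $(U')^{\overline h}=U$. Both $\overline C$ and $(\overline{C'})^{\overline h}$ normalize $U$, and by (\ref{min}) they generate $\overline Y$. Then $U_1=U\cap T_1$ is a nontrivial proper normal subgroup of the simple group $T_1$, which is impossible.
\qed

\section{Proof of Theorem~\ref{main2}}

Put $n=|\O|$. Call a permutation group {\it tame} if its primitive sections are as in Theorem~\ref{main1}. A {\it frame} on $\O$ consists of the following data:
\begin{enumerate}
\item[(a)] an ordered partition of $\O$ into sets $\Delta_1,\dots,\Delta_v$;
\item[(b)] for each $i$, a strictly refining chain of partitions of $\Delta_i$, running from $\{\Delta_i\}$ to the partition into points, such that the blocks of each partition have equal size;
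\item[(c)] for each block $\beta$ with $m>b$ children in the next partition, a regular elementary abelian group $V_\beta$ of permutations of these children; here we require $m=p^d$ with $p$ prime and $d\le k$.
\end{enumerate}
The {\it type} of the frame lists, for each $i$, the numbers of children at the successive levels. An {\it isomorphism} of frames is a bijection of the underlying sets that respects (a), (b) and (c).

A tame group $Y$ gives rise to frames. Take its orbits in any order, a maximal chain of invariant partitions of each orbit, and the translation subgroups of the resulting primitive sections of degree greater than $b$. We call these {\it $Y$-frames}.

\begin{lem}\label{coset}
The isomorphisms between two frames of the same type form a coset $Wf$ of a standard group $W$, and this coset can be computed in polynomial time.
\end{lem}
\demo
Label the $m$ children of each block by $\{1,\dots,m\}$ if $m\le b$. If $m=p^d>b$, label them by $\FF_p^d$ so that $V_\beta$ becomes the translation group. Each point is then named by the index of its set $\Delta_i$ and the labels of the blocks containing it. Do this for both frames, and let $f$ match points with equal names.

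The normalizer of the translation group in $\Sym(\FF_p^d)$ is $\AGL(d,p)$. So the automorphism group $W$ of the first frame is the direct product, over $i$, of the iterated wreath products of the groups $S_m$ and $\AGL(d,p)$ prescribed by the type. Generators of $W$ can be written down directly.
\qed

\begin{lem}\label{list}
Given a $k$-cyclic or $k$-abelian group $C\le\Sym(\O)$, one can list in polynomial time a set $\mathcal F(C)$ of frames that contains every $Y$-frame of every tame group $Y\ge C$.
\end{lem}
\demo
Let $\tau(n)$ be the number of ways to write $n$ as an ordered product of integers greater than $1$, with $\tau(1)=1$. By induction,
$$\tau(n)=\sum_{1<d\,\mid\, n}\tau(n/d)\le n^2\sum_{d\ge2}d^{-2}\le n^2\qquad(n>1).$$
These products can be listed recursively. In both cases below we run through polynomially many data, and keep those that define a frame.

\vskip 3mm
{\it Case 1: $C$ is $k$-cyclic.}
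The orbits of $Y$ are unions of orbits of $C$, so there are at most $k^k$ choices for (a). Let $\Delta$ be an orbit of $Y$. Let $O_1,\dots,O_j$ be the orbits of $C$ in $\Delta$, and fix points $x_i\in O_i$.

Consider a chain as in (b) consisting of $C$-invariant partitions of $\Delta$. Record its sequence of block sizes. For each pair $(i,i')$, record also the finest partition in the chain in which the block of $x_i$ meets $O_{i'}$, together with a point $y_{ii'}$ of this intersection. There are at most $n^2(n^2)^{k^2}$ possible records.

The record determines the chain. Indeed, take a partition in the chain with block size $s$, and let $\alpha$ be its block containing $x_i$. The record gives the set $J$ of indices $i'$ such that $\alpha$ meets $O_{i'}$. The stabilizer $C_\alpha$ is the unique subgroup of $C$ of order $s/|J|$. The block $\alpha$ is the union of the $C_\alpha$-orbits of the points $y_{ii'}$ with $i'\in J$. Finally, every block of the partition is the image under $C$ of a block containing some $x_i$.

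No further choice is needed for (c). By Step 1 of Section 3 and Lemma~\ref{primcyc}(1), $V_\beta$ is the group induced by $C_\beta$ on the children of $\beta$.

\vskip 3mm
{\it Case 2: $C$ is $k$-abelian.}
Now $Y$ is transitive. The $C$-invariant partitions are the orbit partitions of the subgroups of $C$, and all these subgroups are $k$-generated.

A $k$-generated abelian group has at most $m^{k^2}$ subgroups of index $m$. This is because they correspond to subgroups of order $m$ in the dual group, each of which is generated by $k$ of the at most $m^k$ elements of order dividing $m$. So there are at most $n^{2+k^2}$ chains of subgroups from $C$ to $1$. We can list them by first listing all subgroups through their generating $k$-tuples.

Take a level at which the number of children is $m=p^d>b$, with $d\le k$, and fix a block $\beta$ at this level and one of its children. Label the children by $\FF_p^d$ so that $V_\beta$ is the translation group and the fixed child has label $0$. Then $C_\beta$ acts as a regular subgroup of $\AGL(d,p)$. The labelling, and hence $V_\beta$, is determined by the images in $\AGL(d,p)$ of $k$ generators of $C_\beta$. So there are at most
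$$|\AGL(d,p)|^k\le m^{k(k+1)}$$
candidates for $V_\beta$. Since $C\le Y$ is transitive, the groups at the other blocks of this level are obtained from $V_\beta$ by conjugation with elements of $C$. Multiplying over the levels gives at most $n^{k(k+1)}$ choices for (c).
\qed

\vskip 3mm
\noindent{\bf Proof of Theorem~\ref{main2}}\hskip10pt
The algorithm computes $\mathcal F(C)$ and $\mathcal F(C')$. For each pair of frames of the same type, one from each list, it returns the coset of Lemma~\ref{coset}. This takes polynomial time.

Let $K$ and $\varphi$ be as in the statement. The groups $C$ and $D=\varphi C'\varphi^{-1}$ form a $k$-pair inside $K$. By Theorem~\ref{main1}, there is $g\in K$ such that $Y=\lg C,D^g\rg$ is tame. Put $\psi=g^{-1}\varphi\in K\varphi$. Then $D^g=\psi C'\psi^{-1}$, so $Y'=\psi^{-1}Y\psi$ is a tame group on $\O'$ containing $C'$.

Choose a $Y$-frame. It lies in $\mathcal F(C)$. Its image under $\psi$ is a $Y'$-frame, and so lies in $\mathcal F(C')$. Thus $\psi$ is an isomorphism between two listed frames, and belongs to one of the cosets returned.
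\qed

\section{Proof of Theorem~\ref{main3}}

\begin{lem}\label{sections}
There is $s=s(k)$ such that no standard group has a subquotient isomorphic to $A_s$.
\end{lem}
\demo
A nonabelian simple subquotient of a standard group is a subquotient of $S_b$ or of some $\GL(k,p)$. Choose $r\in\{2,3\}$ with $r\ne p$. An $r$-subgroup of $\GL(k,p)$ is monomial over the algebraic closure of $\FF_p$. So it has an abelian normal subgroup of rank at most $k$ and index at most $k!$. Its elementary abelian subquotients therefore have rank at most $k+\log_2k!$. On the other hand, $A_s$ contains an elementary abelian $r$-group of rank $\lfloor s/4\rfloor$. Any sufficiently large $s>b$ will do.
\qed

\vskip 3mm
\noindent{\bf Proof of Theorem~\ref{main3}}\hskip10pt
Let $\O$ and $\O'$ be the domains of $\Gamma$ and $\Gamma'$. We may assume that they have the same size. Compute the cosets $W_if_i$ of Theorem~\ref{main2}. If $\varphi$ is an isomorphism from $\Gamma$ to $\Gamma'$, apply that theorem with $K=\Aut(\Gamma)$. Since $K\varphi$ is the set of all isomorphisms, we see that $\Gamma\cong\Gamma'$ if and only if some $W_if_i$ contains an isomorphism.

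To test one coset, pull $\Gamma'$ back to $\O$ along $f_i$. Encode each of the two structures as a colouring of $\O\cup\O^2\cup\cdots\cup\O^t$, in which the colour of a tuple records the relations containing it. The group $W_i$ acts on this set, which has polynomial size. By Lemma~\ref{sections} and Proposition~\ref{Luks}, we can in polynomial time find an element of $W_i$ carrying one colouring to the other, or decide that there is none.
\qed

\vskip 3mm
\noindent{\bf Proof of Corollary~\ref{cor}}\hskip10pt
In (1), find an element of largest order in each of the two groups. Right multiplication by this element generates a $k$-cyclic group of automorphisms of the Cayley digraph. In (2), the right regular representations are $k$-abelian. In both cases Theorem~\ref{main3} applies.
\qed

\end{document}
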